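\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\ESL}{\mathrm{ESL}}
\newcommand{\ESLc}{\ESL^{\mathrm{cl}}}
\newcommand{\ESLf}{\ESL^{\Diamond}}
\newcommand{\PN}{\mathrm{P}^{\mathrm{NEXP}}}
\newcommand{\NSP}{\mathrm{NSPACE}}
\newcommand{\Ags}{\mathit{Ags}}
\newcommand{\Acts}{\mathit{Acts}}
\newcommand{\Sud}{\Sigma^{\mathit{unif},\mathit{det}}}
\newcommand{\nxt}{{\bigcirc}}
\newcommand{\until}{\mathbin{U}}
\newcommand{\pA}{\mathsf{A}}
\newcommand{\pE}{\mathsf{E}}
\newcommand{\lid}[2]{\mathtt{e}_{#1}(#2)}
\newcommand{\pr}[1]{\mathtt{#1}}
\newcommand{\fm}[1]{\mathit{#1}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\rimp}{\Rightarrow}
\newcommand{\dimp}{\Leftrightarrow}

\title{The Complexity of an Epistemic Strategy Logic}
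\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The epistemic strategy logic ESL of Huang and van der Meyden quantifies over global states that record the strategies of the agents. Its model checking problem is known to be EXPSPACE-complete when both the environment and the formula vary. This paper shows that the problem is EXPSPACE-complete already for one fixed sentence with a single quantifier. With $k$ variables and $M$ global states, nondeterministic space $M^k$ suffices up to a polynomial factor, and the exponent $k$ is unconditionally optimal. The complexity is then classified by the depth to which until operators are nested under quantifiers. For fixed sentences, depths zero, one and two give the polynomial hierarchy, $\PN$ and EXPSPACE, respectively. Matching upper and lower bounds are also obtained for varying formulas, on fixed and on varying environments, and for every choice of temporal operators.
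\end{abstract}

\section{Introduction}

What an agent can deduce from its observations depends on what it knows about the behaviour of the other agents. Temporal epistemic logics \cite{FHMV} describe how knowledge changes over time, and logics such as ATL \cite{ATL} and strategy logic \cite{CHP} describe what agents can bring about. Huang and van der Meyden \cite{HM} combine these concerns by making each agent's strategy a component of the global state. Their logic ESL lets knowledge operators refer to these components, and has quantifiers that range over global states. It expresses security properties, solution concepts for games, and properties of knowledge-based programs.

The main theorem of \cite{HM} is that model checking ESL is EXPSPACE-complete. Two fragments are shown there to be PSPACE-complete: one has only the temporal operators of CTL, and the other has no quantifiers. The EXPSPACE lower bound uses formulas that grow with the input. In verification the specification is usually short and the system large, and the theorem does not say how hard it is to check a given specification. Nor does it say what lies between the two fragments and the full logic.

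This paper answers both questions. We first show that \emph{one fixed sentence} $\exists x.\psi$, with $\psi$ quantifier-free, has an EXPSPACE-complete model checking problem on single-agent environments. We also determine the cost of each further variable. If the system has $M$ global states, then formulas with $k$ variables can be checked in nondeterministic space $M^k$ times a polynomial in the input. For every $k\geq1$ there is a fixed sentence for which $M^k$ cannot be replaced by $M^{k-\varepsilon}$. No complexity-theoretic assumption is needed for this.

We then identify the feature of the logic that is responsible. Call an eventually or until operator \emph{open} if it uses a variable that is quantified along the same run, that is, with no branching or knowledge operator in between. Table~\ref{tab} gives the complexity in terms of the open operators. Its first row contains both PSPACE fragments of \cite{HM}. Between PSPACE and EXPSPACE a third class appears, the class $\PN$ of problems solvable in polynomial time with an NEXP oracle. The sentences in the lower bound of \cite{HM} lie in the fourth row. Thus no fixed sentence of that kind is EXPSPACE-hard unless $\PN=\mathrm{EXPSPACE}$, and the additional level of nesting in our construction is needed.

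\begin{table}[ht]
\centering\small
\begin{tabular}{ll|ccc}
\multicolumn{2}{l|}{Fragment} & Both vary & Fixed environment & Fixed sentence\\ \hline
$\ESLc$ & no open $\Diamond$ or $U$ & PSPACE & PSPACE & PH\\
$\ESLf$ & no $\nxt$ or $U$ at all & $\PN$ & PSPACE & PH\\
$\ESL_0$ & no open $U$ & $\PN$ & $\PN$ & PH\\
$\ESL_1$ & open $U$ not nested & EXPSPACE & EXPSPACE & $\PN$\\
$\ESL_2$, $\ESL$ & open $U$ nested & EXPSPACE & EXPSPACE & EXPSPACE
\end{tabular}
\caption{Complexity of model checking. All entries are tight; see Corollary~\ref{cor:all}.}\label{tab}
\end{table}

Section~\ref{sec:logic} recalls the logic and defines the fragments. Section~\ref{sec:mc} proves the results, first for the full language and then for the fragments. Section~\ref{sec:concl} discusses related work and remaining questions.

\section{The logic and its fragments}\label{sec:logic}

We use the logic of \cite{HM}, with its memoryless strategies and observational semantics of knowledge.

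\subsection{Strategic Environments}

An \emph{environment} for a set $\Ags$ of agents is a tuple
$E=\langle S,I,\{\Acts_i\},\rightarrow,\{O_i\},\pi\rangle$.
Here $S$ is a set of states, $I\subseteq S$ is the set of initial states, and $\Acts_i$ is the nonempty set of actions of agent $i$. The relation ${\rightarrow}\subseteq S\times\prod_i\Acts_i\times S$ gives at least one successor for each state and joint action. The function $O_i$ maps a state to agent $i$'s observation, and $\pi$ maps it to a set of propositions. All components are finite and are listed explicitly in the input.

A \emph{strategy} $\alpha_i$ maps each state to a nonempty subset of $\Acts_i$. It is \emph{deterministic} if these subsets are singletons, and \emph{uniform} if $\alpha_i(s)$ depends only on $O_i(s)$. For a joint strategy $\alpha=\langle\alpha_i\rangle_{i\in\Ags}$, an \emph{$\alpha$-path} is a sequence of states in which each step is a transition $s\xrightarrow{a}t$ with $a_i\in\alpha_i(s)$ for all $i$.

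A \emph{class of strategies} $\Sigma$ assigns a set $\Sigma(E)$ of joint strategies to each environment. It is \emph{$\mathcal C$-presented} if the question whether $\alpha\in\Sigma(E)$ is in the complexity class $\mathcal C$. It is a \emph{product class} if each $\Sigma(E)$ is a cartesian product of sets of individual strategies. We write $\Sud$ for the class of uniform deterministic strategies, and $\Sigma\supseteq\Sud$ if the inclusion holds for every $E$. The classes of all, of uniform, of deterministic, and of uniform deterministic strategies are PTIME-presented product classes that contain $\Sud$.

\subsection{Strategy Space}

A \emph{global state} is a pair $g=(s,\alpha)$ such that $\alpha\in\Sigma(E)$ and some $\alpha$-path leads from $I$ to $s$. Its components are $g_e=s$, $g_i=O_i(s)$ and $g_{\sigma(i)}=\alpha_i$, for $i\in\Ags$. We call $e$, $i$ and $\sigma(i)$ \emph{indices}. A \emph{path from $g$} is an infinite $\alpha$-path starting at $s$, taken together with $\alpha$. Throughout, $M$ denotes the number of global states, and we assume $M\geq1$. A global state has a description of size polynomial in $|E|$, so $M$ is at most exponential.

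The formulas of ESL are
\[
\phi::=p\mid\lid{i}{x}\mid\neg\phi\mid\phi\lor\phi\mid\exists x.\phi\mid\nxt\phi\mid\Diamond\phi\mid\phi\until\phi\mid\pA\phi\mid D_G\phi\mid C_G\phi,
\]
where $p$ is a proposition, $x$ a variable, $i$ an index and $G$ a set of indices, nonempty in the case of $C_G$. We treat $\Diamond$ as primitive. We write $\Box$, $\pE$ and $\forall x$ for the duals of $\Diamond$, $\pA$ and $\exists x$, and $K_i$ for $D_{\{i\}}$.

A formula is evaluated on a path from a global state $g$, relative to a \emph{context} $\Gamma$ that maps variables to global states. Propositions, Boolean connectives and the temporal operators $\nxt$, $\Diamond$, $U$ are read as in LTL. The remaining clauses are as follows.
\begin{itemize}
\item $\lid{i}{x}$ holds if $g_i=\Gamma(x)_i$.
\item $\exists x.\phi$ holds if $\phi$ holds on the same path under $\Gamma[g'/x]$, for some global state $g'$.
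\item $\pA\phi$, $D_G\phi$ and $C_G\phi$ hold if $\phi$ holds on all paths from all global states $g'$ \emph{related} to $g$. For $\pA$ this means $g'=g$. For $D_G$ it means $g'_i=g_i$ for all $i\in G$. For $C_G$ it means that a chain of global states leads from $g$ to $g'$, each step of which preserves the component at some index in $G$.
\end{itemize}
For a sentence $\phi$, we write $E,\Sigma\models\phi$ if $\phi$ holds on all paths from all global states $g$ with $g_e\in I$. In \cite{HM} formulas are evaluated at points of runs. This is equivalent, since truth at a point depends only on the strategy and the remainder of the run.

\subsection{Fragments}

We call $\pA$, $D_G$ and $C_G$ the \emph{modal} operators. Cutting the syntax tree between every modal operator and its argument divides a formula into \emph{layers}. The leaves of a layer are propositions, tests $\lid{i}{x}$ and modal formulas. The truth of a leaf depends only on the context and the current global state.

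A free variable of an occurrence of a subformula is \emph{local} to it if the quantifier binding that variable lies in the same layer. An occurrence of a $\Diamond$- or $U$-subformula is \emph{open} if it has a local variable. The \emph{degree} of a formula is the largest number of variables local to a $\Diamond$- or $U$-subformula, or $0$ if there is no such subformula. It is at most the number of variables in the formula. The \emph{depth} of a formula is the largest number of open $U$-subformulas on one branch of one layer.

We write $\ESLc$ for the formulas of degree $0$, $\ESL_h$ for those of depth at most $h$, and $\ESLf$ for those whose only temporal operator is $\Diamond$. Both $\ESLc$ and $\ESLf$ are contained in $\ESL_0$. The fragment $\ESLc$ contains the CTL-based fragment $\ESL^-$ and the quantifier-free fragment $\mathrm{CTL}^*\mathrm{K}$ of \cite{HM}.

\begin{example}
The sentence $\Diamond\exists x.K_j\lid{i}{x}$ says that $j$ eventually knows the local state of $i$. It has degree $0$. The sentence $\forall x.(\Diamond\lid{i}{x}\rimp\Diamond K_j\lid{i}{x})$ says that $j$ recognizes, at least once, each local state that $i$ takes. It has degree $1$ and depth $0$. The sentence $\exists x.(\lid{i}{x}\until K_j\lid{i}{x})$ says that $i$ keeps one local state until $j$ knows that it has this state. It has depth $1$. \qed
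\end{example}

\section{Model Checking}\label{sec:mc}

The model checking problem for a class $\Sigma$ asks whether $E,\Sigma\models\phi$. Hardness refers to polynomial-time many-one reductions. We write PH for the polynomial hierarchy, and recall that $\mathrm{PSPACE}\subseteq\mathrm{NEXP}\subseteq\PN\subseteq\mathrm{EXPSPACE}$.

All our algorithms proceed layer by layer. Let $\psi_1,\ldots,\psi_r=\phi$ be the formulas at the roots of the layers of $\phi$, with inner layers listed first. For contexts $\Gamma$ on the free variables of $\psi_t$, define
\[
Z_t=\{(\Gamma,g)\mid\text{some path from $g$ satisfies $\neg\psi_t$ under $\Gamma$}\}.
\]
A modal formula with argument $\psi_t$ fails at $g$ just when $(\Gamma,g')\in Z_t$ for some $g'$ related to $g$. Moreover, $E,\Sigma\models\phi$ just when $Z_r$ has no pair $(\Gamma,g)$ with $g_e\in I$. If $\Sigma$ is PSPACE-presented, then the global states can be enumerated in polynomial space. Relatedness is then also decidable in polynomial space, using Savitch's theorem in the case of $C_G$.

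\subsection{The Full Language}

We adapt the tableau for LTL \cite{SC,VW}. Let $\psi$ be the root of a layer or its negation. Fix a strategy $\alpha\in\Sigma(E)$ and a context $\Gamma$ for $\psi$, and rename bound variables apart. The operator $\nxt$ commutes with $\neg$, $\lor$, $\exists x$, $\Diamond$ and $U$. We may therefore push it down until it occurs only in \emph{atoms} $\nxt^j\theta$, where $j\geq0$ and $\theta$ is a leaf. This at most squares the size of the layer, and changes neither degree nor depth. Let $d\geq1$ be least such that $j\leq d$ for all atoms. When discussing the tableau we regard atoms as indivisible.

An \emph{assignment} for a subformula maps its local variables to global states. An \emph{instance} is a $\Diamond$- or $U$-subformula together with an assignment for it. A \emph{node} is a pair $(s_0\ldots s_d,\Lambda)$, where the \emph{window} $s_0\ldots s_d$ is an $\alpha$-path, $(s_0,\alpha)$ is a global state, and $\Lambda$ is a set of instances. A node gives a value to every subformula under every assignment. An atom $\nxt^j\theta$ has the value of $\theta$ at $(s_j,\alpha)$, an instance is true if it is in $\Lambda$, and connectives and quantifiers have their usual meaning.

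In the following conditions, read $\Diamond\chi$ as $\fm{true}\until\chi$. There is an edge from $(s_0\ldots s_d,\Lambda)$ to $(s_1\ldots s_{d+1},\Lambda')$ if, for every instance $\iota$ of a formula $\chi_1\until\chi_2$,
\[
\iota\in\Lambda\quad\text{iff}\quad\chi_2\text{ is true, or }\chi_1\text{ is true and }\iota\in\Lambda'.
\]
Here $\chi_1$ and $\chi_2$ are evaluated at the first node under the assignment of $\iota$. An infinite path of nodes is \emph{fair} if, for each such $\iota$, infinitely many of its nodes omit $\iota$ or make $\chi_2$ true. The \emph{trace} of an infinite $\alpha$-path lists, for each position, the window starting there and the instances true there.

\begin{lemma}\label{lem:tab}
The fair paths of nodes are exactly the traces. The $i$th node of a trace gives each subformula, under each assignment, its truth value at position $i$.
\end{lemma}
\begin{proof}
A trace is a fair path by the semantics of $U$. Conversely, the windows of a fair path overlap to form an $\alpha$-path. We show by induction on subformulas that the nodes give the correct values on this path. Only an instance $\iota$ of $\chi_1\until\chi_2$ needs an argument. If $\iota$ is true at $i$, then the edge condition, applied backwards from a position witnessing $\chi_2$, puts $\iota$ in the $i$th node. If $\iota$ is in the $i$th node, then $\chi_1$ holds and $\iota$ passes to the next node for as long as $\chi_2$ fails. By fairness, $\chi_2$ cannot fail forever.
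\end{proof}

This yields the following refinement of the upper bounds of \cite{HM}.

\begin{theorem}\label{thm:space}
Let $\Sigma$ be PSPACE-presented. Given an environment $E$ and a sentence $\phi$ of degree $k$, whether $E,\Sigma\models\phi$ can be decided in nondeterministic space $M^k\cdot p(|E|+|\phi|)$, where the polynomial $p$ depends only on $\Sigma$. In particular, model checking $\ESLc$ is in PSPACE.
\end{theorem}
\begin{proof}
Say that a nondeterministic procedure \emph{computes} a predicate if every branch either gives up or returns the correct value, and some branch returns. By inductive counting \cite{Imm,Sze}, reachability in a graph whose vertices are strings of length $\ell$ can be computed in this sense in space $O(\ell)$, plus the space needed to compute the edge relation.

We compute membership of $(\Gamma,(s,\alpha))$ in $Z_t$ using the tableau for $\psi=\neg\psi_t$. By Lemma~\ref{lem:tab}, we must decide whether a fair path starts at some node that has $s_0=s$ and makes $\psi$ true. This holds just when such a node reaches a cycle that meets all the fairness requirements. That is a reachability question in a graph whose vertices consist of the current node, the node at which the cycle began, and a pointer to the next requirement.

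There are at most $|\phi|M^k$ instances, so a vertex takes space $M^k$ times a polynomial. To evaluate a subformula at a node, we loop through the values of its quantified variables in polynomial space, and evaluate modal leaves by recursive calls for inner layers. The recursion has depth at most $|\phi|$ and the space used at its levels adds up. This gives the bound. For $k=0$, apply Savitch's theorem.
\end{proof}

Our lower bounds store strings of bits in strategies, an idea taken from \cite{HM}. A \emph{probe environment} has one agent, with actions $0$ and $1$, and we write $\sigma$ for its strategic index. All states are initial. They include \emph{probes} $q_1,\ldots,q_n$, marked by the proposition $\pr{probe}$, and two states $o_0,o_1$ whose only transitions are loops. The proposition $\pr{one}$ marks $o_1$ alone. Action $b$ leads from each probe to $o_b$, and transitions from all other states are independent of the action. The observation is $j$ at $q_j$, and $1$ at states other than probes.

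A strategy $\alpha$ \emph{stores} the $n$-bit string whose $j$th bit is $1$ just when $\alpha(q_j)=\{1\}$. There are exactly $2^n$ uniform deterministic strategies, and they store all strings. At $q_j$, the formula $\pA\Diamond\pr{one}$ reads the $j$th bit stored by the current strategy. Since $q_j$ is initial, the formula
\[
\fm{val}(x)=D_{\{e\}}(\lid{\sigma}{x}\rimp\Diamond\pr{one})
\]
at $q_j$ reads the $j$th bit stored by the strategy in $x$.

\begin{theorem}\label{thm:fixed}
Let $k\geq1$ and $L\in\NSP(2^{kn})$. There is a sentence $\phi=\exists x_1\ldots\exists x_k.\psi$ of degree $k$ and depth $2$, with $\psi$ quantifier-free, that has the following property. From a word $w$ of length $n\geq1$ one can construct in polynomial time a probe environment $E_w$ with $n$ probes such that, for every $\Sigma\supseteq\Sud$,
\[
w\in L\quad\text{iff}\quad E_w,\Sigma\not\models\phi.
\]
If the bound on depth is dropped, $\phi$ can be chosen with $U$ as its only temporal operator.
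\end{theorem}
\begin{proof}
Let $N=2^{kn}$. Take a one-tape machine for $L$ that uses $N$ cells and idles after accepting. The standard encoding of computations by tilings \cite{vEB} gives a finite set $T$ of tiles, relations $H,V\subseteq T^2$, sets $T_l,T_r,T_a\subseteq T$ and a tile $\tau_\bot$, all independent of $w$. It also gives a word $u_w\in T^n$, computable in polynomial time. We have $w\in L$ just when the strip $\{0,\ldots,N-1\}\times\nat$ has a tiling with these properties:
the first row is $u_w\tau_\bot^{N-n}$;
each row starts in $T_l$ and ends in $T_r$;
horizontal neighbours are related by $H$ and vertical neighbours by $V$;
and some tile of $T_a$ occurs.

We write a tiling row by row as an infinite word. Its letters are valuations of a fixed set of propositions, which includes the tiles. Call a word \emph{well formed} if it satisfies the following.
\begin{enumerate}
\item It is a sequence of blocks of $kn$ letters. The first and last letters of each block are marked by $\pr{beg}$ and $\pr{end}$, and its $i$th group of $n$ letters is marked by $\pr{seg}_i$. All letters of a block carry the same single tile. Position $0$ is marked by $\pr{init}$, and the parity of each position by $\pr{odd}$ or $\pr{even}$. These markers occur nowhere else.
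\item In each block, the proposition $\pr a$ spells a number, the \emph{address} of the block, with the low order bit first. The proposition $\pr a'$ spells the address plus one, modulo $N$. The first block has address $0$.
\item Blocks with address $0$ carry tiles of $T_l$, and blocks with address $N-1$ carry tiles of $T_r$. If a block has an address other than $N-1$, its tile is related by $H$ to the tile of the next block.
\item The first $n$ blocks carry $u_w$. The following blocks carry $\tau_\bot$, up to and including the first of them with address $N-1$.
\end{enumerate}
These conditions compare neither the addresses of different blocks nor vertical neighbours. They can be checked by a deterministic automaton of polynomial size, which blocks when it finds a violation. It stores the position in the block, the number of blocks read up to $n$, and a constant number of further bits, such as the carry and the previous tile.

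The \emph{main} states of $E_w$ are the reachable transitions of this automaton. Each is labelled by its letter and by the proposition $\pr{main}$. It has an edge to every transition that can follow it. It also has an edge to the probe $q_j$, where $j\in\{1,\ldots,n\}$ is the position of its letter within its group. Under any strategy, the paths satisfying $\pr{init}\land\Box\pr{main}$ spell exactly the well formed words.

The edges to the probes let one formula read a different bit at each position. Define
\begin{align*}
\fm{bit}&=\textstyle\bigvee_{i=1}^k\bigl(\pr{seg}_i\land\pA\nxt(\pr{probe}\rimp\fm{val}(x_i))\bigr),\\
\fm{match}&=(\pr a\dimp\fm{bit})\until(\pr{end}\land(\pr a\dimp\fm{bit})),
\end{align*}
and define $\fm{match}'$ in the same way with $\pr a'$ in place of $\pr a$. Let $X$ be the $kn$-bit number whose groups are the strings stored by $x_1,\ldots,x_k$. As the variables vary, $X$ takes all values in $\{0,\ldots,N-1\}$. At the start of a block, $\fm{match}$ says that the address is $X$, and $\fm{match}'$ says that $\pr a'$ spells $X$. Put
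\begin{align*}
\fm{succ}&=\fm{match}'\rimp\bigl(\neg\pr{end}\until(\pr{end}\land\nxt\fm{match})\bigr),\\
\fm{here}&=\pr{beg}\land\fm{match},\\
\fm{vert}&=\textstyle\bigwedge_{\tau\in T}\Bigl((\fm{match}\land\tau)\rimp\nxt\bigl(\neg\fm{here}\until(\fm{here}\land\bigvee_{(\tau,\tau')\in V}\tau')\bigr)\Bigr),\\
\fm{tiling}&=\textstyle\bigl(\Diamond\bigvee_{\tau\in T_a}\tau\bigr)\land\Box\bigl(\pr{beg}\rimp(\fm{succ}\land\fm{vert})\bigr),\\
\phi&=\exists x_1\ldots\exists x_k.\neg(\pr{init}\land\Box\pr{main}\land\fm{tiling}).
\end{align*}
This sentence does not depend on $w$, and has degree $k$ and depth $2$.

The sentence fails just when some well formed word satisfies $\fm{tiling}$ for all $X$. Now $\fm{succ}$ holds at the start of every block, for all $X$, just when the addresses are $0,1,\ldots,N-1,0,1,\ldots$ in this order. In that case the next block with a given address comes $N$ blocks later. Then $\fm{vert}$ holds at the start of every block, for all $X$, just when vertical neighbours are related by $V$. Hence $\phi$ fails just when the required tiling exists.

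For the last claim, express $\Diamond$ by $U$. The values of the $\nxt$-subformulas matter only at main states. There $\nxt\chi$ is equivalent to
\[
\bigl(\pr{odd}\land(\pr{odd}\until(\neg\pr{odd}\land\chi))\bigr)\lor\bigl(\pr{even}\land(\pr{even}\until(\neg\pr{even}\land\chi))\bigr),
\]
since parity alternates between main states and the probes carry neither marker.
\end{proof}

Theorems~\ref{thm:space} and~\ref{thm:fixed} together determine the space needed for each degree.

\begin{cor}\label{cor:opt}
For every $k\geq1$ there is a sentence $\phi_k\in\ESL_2$, with exactly $k$ quantifiers, such that the following hold, even for single-agent environments.
\begin{enumerate}
\item For every PSPACE-presented $\Sigma\supseteq\Sud$, deciding $E,\Sigma\models\phi_k$ is EXPSPACE-complete.
\item Whether $E,\Sud\models\phi_k$ is decidable in nondeterministic space $M^k|E|^{O(1)}$. For no $\varepsilon>0$ is it decidable in nondeterministic space $M^{k-\varepsilon}|E|^{O(1)}$.
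\end{enumerate}
\end{cor}
\begin{proof}
The nondeterministic space hierarchy theorem \cite{Imm} gives a language $L'\in\NSP(2^{kn})\setminus\NSP(2^{kn}/n)$. By padding, there is an EXPSPACE-complete language $L''\in\NSP(2^n)$. Apply Theorem~\ref{thm:fixed} to $L=0L'\cup1L''$. This gives EXPSPACE-hardness, and Theorem~\ref{thm:space} gives both upper bounds.

For $E_w$ and $\Sud$ we have $|E_w|=n^{O(1)}$ and $M=2^nn^{O(1)}$. An algorithm using space $M^{k-\varepsilon}|E|^{O(1)}$, where we may assume $\varepsilon<k$, would put the complement of $L$ in $\NSP(2^{(k-\varepsilon)n}n^{O(1)})$. This class is closed under complement \cite{Imm,Sze}, so it would contain $L$, and hence $L'$. This contradicts the choice of $L'$.
\end{proof}

\subsection{Upper Bounds for Fragments}

At small depth, a trace can contain only a small proportion of the nodes of the tableau. To show this, fix $\psi$, $\alpha$ and $\Gamma$ as before, together with an infinite $\alpha$-path. A \emph{colouring} is a function on the positions of the path that takes finitely many values. It \emph{determines} a subformula if, under each assignment, the subformula has the same truth value at any two positions of the same colour. The subformulas determined by a colouring are closed under Boolean connectives and quantifiers. Consequently the following bounds do not involve $M$.

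\begin{lemma}\label{lem:col}
Let $\mu$ be a colouring with $m$ colours.
\begin{enumerate}
\item For each $h$, some refinement of $\mu$ with at most $m\cdot\min\{(m+1)^h,(mh+1)^m\}$ colours determines every subformula built from $\mu$-determined ones by connectives, quantifiers and at most $h$ nested operators $\Diamond$.
\item Some refinement of $\mu$ with at most $(m+1)^m$ colours determines $\chi_1\until\chi_2$ whenever $\mu$ determines $\chi_1$ and $\chi_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We define partitions $\mathcal P_j$ of $\nat$ into intervals, starting with $\mathcal P_0=\{\nat\}$. To obtain $\mathcal P_{j+1}$, cut each interval of $\mathcal P_j$ immediately after the last occurrence in it of each colour that has a last occurrence there. Let $\mu_j$ colour a position by its $\mu$-colour and its interval in $\mathcal P_j$.

Suppose that $\mu_j$ determines $\chi$, and fix an assignment. If $\chi$ holds at no position, or at infinitely many, then $\Diamond\chi$ has constant value. Otherwise $\Diamond\chi$ holds exactly up to the last position satisfying $\chi$. That position is the last occurrence of its colour in its interval, so it ends an interval of $\mathcal P_{j+1}$. Thus $\mu_{j+1}$ determines $\Diamond\chi$. By induction, $\mu_h$ determines all the stated subformulas.

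It remains to count intervals. In one round, an interval containing $c$ colours splits into a first piece and at most $c$ further pieces. Hence $|\mathcal P_h|\leq(m+1)^h$. Each further piece misses the colour with which the first piece ends. Let $\kappa(c,j)$ be the largest number of pieces produced in $j$ rounds from an interval with at most $c$ colours. Then $\kappa(c,0)\leq1$, $\kappa(0,j)=0$, and
\[
\kappa(c,j)\leq\kappa(c,j-1)+c\,\kappa(c-1,j-1).
\]
Induction gives $\kappa(c,j)\leq(mj+1)^c$ for $c\leq m$, so $|\mathcal P_h|\leq(mh+1)^m$.

(2) Colour position $i$ by the list of the colours that occur at or after $i$, in order of first occurrence. There are at most $(m+1)^m$ such lists, and the list at $i$ starts with $\mu(i)$. Fix an assignment. Then $\chi_1\until\chi_2$ holds at $i$ just when the list has an entry satisfying $\neg\chi_1\lor\chi_2$ and the first such entry satisfies $\chi_2$.
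\end{proof}

A \emph{lasso} of length $|uv|$ is a path of the form $uv^\omega$.

\begin{lemma}\label{lem:lasso}
Let $\ell=|\psi|$. If some path from $g$ satisfies $\psi$ under $\Gamma$, then so does a lasso from $g$ whose length is at most
\begin{enumerate}
\item $(2|S|)^{O(\ell^2)}$, if $\psi\in\ESL_0$;
\item $(2|S|\ell)^{O(|S|^2)}$, if $\psi\in\ESLf$;
\item $2^{p_\ell(|S|)}$, if $\psi\in\ESL_1$, where the polynomial $p_\ell$ depends only on $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose the trace of the given path has $z$ distinct nodes. Those that occur infinitely often form a strongly connected subgraph, so a closed walk of length at most $z^2$ visits exactly these nodes. The walk can be reached from the first node in at most $z$ steps. Repeating it gives a fair path with the same first node. By Lemma~\ref{lem:tab}, we obtain a lasso of length at most $z+z^2$ that satisfies $\psi$.

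To bound $z$, let $\mu$ colour each position by its window and by the set of $U$-subformulas of the layer that are not open and are true there. This colouring determines the atoms and all $U$-subformulas that are not open. It has $m\leq|S|^{\ell+1}2^\ell$ colours. A refinement of $\mu$ that determines all subformulas also determines the node at each position, and so has at least $z$ colours.

If $\psi\in\ESL_0$, every subformula is built from $\mu$-determined ones by connectives, quantifiers and $\Diamond$. Lemma~\ref{lem:col}(1) gives $z\leq m(m+1)^\ell$, which proves (1). If $\psi\in\ESLf$, then $d=1$ and $m\leq|S|^2$. The bound $z\leq m(m\ell+1)^m$ then proves (2).

For (3), we refine three times. The arguments of an open $U$ contain no open $U$ of the same layer, so an application of Lemma~\ref{lem:col}(1) determines them. For fixed $\ell$, the number of colours is still polynomial in $|S|$. An application of Lemma~\ref{lem:col}(2) now determines all $U$-subformulas, with $2^{|S|^{O(1)}}$ colours. A second application of Lemma~\ref{lem:col}(1) determines all subformulas, and increases the number of colours only polynomially.
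\end{proof}

\begin{theorem}\label{thm:upper}
Let $\Sigma$ be PSPACE-presented.
\begin{enumerate}
\item Model checking $\ESL_0$ is in $\PN$. So is model checking any fixed sentence of $\ESL_1$.
\item Model checking $\ESLf$ on any fixed environment is in PSPACE.
\item If $\Sigma$ is a PTIME-presented product class, then model checking any fixed sentence of $\ESL_0$ is in PH.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) In both cases, Lemma~\ref{lem:lasso} gives each member of $Z_t$ a witnessing lasso of at most exponential length. Given $Z_1,\ldots,Z_{t-1}$, a witness can be checked in exponential time, by tabulating the values of the subformulas at all positions under all assignments. There are at most exponentially many pairs $(\Gamma,g)$, so $|Z_t|$ has polynomially many bits.

We use the census technique of \cite{Hem}. Consider a machine that receives $E$, $\phi$ and numbers $c_1,\ldots,c_t$ in binary. It guesses sets $Y_1,\ldots,Y_t$ with $|Y_u|=c_u$, and a lasso for each of their members. It accepts if, for each $u$, the lassos for $Y_u$ pass the check when $Y_1,\ldots,Y_{u-1}$ are used in place of $Z_1,\ldots,Z_{u-1}$. This defines a language in NEXP.

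Suppose that $c_u=|Z_u|$ for all $u<t$. On an accepting branch, induction on $u$ shows that $Y_u\subseteq Z_u$, and hence $Y_u=Z_u$, for all $u<t$. So the machine accepts just when $c_t\leq|Z_t|$. We can therefore find $|Z_1|,\ldots,|Z_r|$ in turn by binary search, in polynomial time with an NEXP oracle. A final query makes the same guesses with these exact sizes, and asks in addition that $Y_r$ contain no pair $(\Gamma,g)$ with $g_e\in I$.

(2) For fixed $E$, the bound of Lemma~\ref{lem:lasso}(2) is polynomial. We decide membership in $Z_t$ by enumerating lassos and evaluating $\neg\psi_t$ on each, by recursion on the formula. Modal leaves are evaluated by calls for inner layers. The recursion has depth $O(|\phi|)$ and uses polynomial space at each level.

(3) We first show that the chains in the semantics of $C_G$ can be taken to have polynomial length. Suppose that $G$ contains two distinct indices $\sigma(i)$ and $\sigma(j)$. Then any two global states $(s,\alpha)$ and $(t,\beta)$ are joined through $(s_0,\gamma)$, where $s_0\in I$ and $\gamma$ agrees with $\alpha$ at $i$ and with $\beta$ elsewhere. Suppose instead that $G$ has at most one strategic index. On a shortest chain, no two steps preserve the same value at the same index. So at most $(|\Ags|+1)|S|$ steps use indices that are not strategic, and no two consecutive steps use the strategic one.

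Global states can be recognized in polynomial time, so relatedness is in NP for every modal operator. We show by induction on $t$ that membership in $Z_t$ is in PH. The leaves of layer $t$ can be evaluated in PH, by the induction hypothesis. By Lemma~\ref{lem:lasso}(1), it suffices to quantify over lassos of polynomial length. On a lasso, each temporal operator amounts to at most two quantifiers over positions, and each $\exists x$ to a quantifier over strings of polynomial length. Since $\phi$ is fixed, so is the number of these quantifiers.
\end{proof}

\subsection{Lower Bounds for Fragments}

We use two further devices. The first serves for fixed environments. The \emph{complete environment} on a set of labelled states has all states initial, one agent with one action, and a transition between every ordered pair of states. If the proposition $\pr a$ holds at some states and fails at others, then
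\[
\fm{bool}(x)=D_\emptyset(\lid{e}{x}\rimp\pr a)
\]
turns $x$ into a Boolean variable. Let $E_3$ be the complete environment on three states, marked by $\pr{idle}$, $\pr a$ and $\#$ respectively.

The second device lets a fixed formula evaluate a Boolean formula $B$ in conjunctive normal form (CNF). Take a probe environment with a probe for each variable of $B$. Add a state for each literal, marked by $\pr{lit}$ and, if the literal is positive, by $\pr{pos}$. Its only edge leads to the probe of its variable. Add a state for each clause, marked by $\pr{cl}$, with edges to the states of its literals. If a formula $v$ gives, at each probe, the value of the corresponding variable, then
\[
\fm{cnf}(\pr{cl},v)=D_{\{\sigma\}}\Bigl(\pr{cl}\rimp\pE\Diamond\bigl(\pr{lit}\land(\pr{pos}\dimp\pE\Diamond(\pr{probe}\land v))\bigr)\Bigr)
\]
holds just when these values satisfy $B$. The formula $v$ may depend on the current strategy, since $D_{\{\sigma\}}$ preserves it.

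\begin{theorem}\label{thm:easy}
Let $\Sigma\supseteq\Sud$.
\begin{enumerate}
\item Model checking sentences without temporal operators on $E_3$ is PSPACE-hard.
\item For each level of PH, some fixed sentence of $\ESLc\cap\ESLf$ is hard for that level.
\item Model checking $\ESL_1$ is EXPSPACE-hard on some fixed environment.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) In a quantified Boolean formula, replace each occurrence of a variable $x$ in the matrix by $\fm{bool}(x)$.

(2) For odd $k$, deciding the truth of a quantified Boolean formula with $k$ alternating blocks, the first existential, and a CNF matrix is $\Sigma^p_k$-complete \cite{Wra}. Represent the matrix as above, and mark the probes of block $i$ by $\pr P_i$. The formula is true just when the environment satisfies
\[
\textstyle\exists x_1\forall x_2\ldots\exists x_k.\ \fm{cnf}\bigl(\pr{cl},\bigvee_{i=1}^k(\pr P_i\land\fm{val}(x_i))\bigr).
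\]

(3) Use the encoding of Theorem~\ref{thm:fixed} with $k=1$ and an EXPSPACE-complete language $L\in\NSP(2^n)$. Take the complete environment on the letters of that encoding. The well formed words are defined by an LTL formula $\fm{wf}_w$ of polynomial size. Indeed, conditions 1--3 constrain the first block and every pair of consecutive blocks, and condition 4 constrains the first $n$ blocks and needs one until formula. Redefine
\[
\textstyle\fm{match}=\bigwedge_{j=1}^n(\nxt^{j-1}\pr a\dimp\fm{bool}(x_j)),\qquad\fm{succ}=\fm{match}'\rimp\nxt^n\fm{match},
\]
with $\fm{match}'$ using $\pr a'$ in place of $\pr a$. Keep the definitions of $\fm{here}$, $\fm{vert}$ and $\fm{tiling}$. By the same argument as before, $\exists x_1\ldots\exists x_n.\neg(\fm{wf}_w\land\fm{tiling})$ fails just when $w\in L$. Its only open $U$-subformulas are those displayed in $\fm{vert}$, so it has depth $1$.
\end{proof}

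For the remaining bounds we need a normal form for $\PN$. It combines a guess of the oracle answers with the succinct form of 3SAT \cite{PY,BFL}.

\begin{lemma}\label{lem:nf}
Let $L\in\PN$. From $w$ one can compute in polynomial time a number $n$ and CNF formulas $B_1,B_2$ with the following properties. Their variables form two tuples $y$ and $z$, where $z$ includes three disjoint $n$-tuples $b^1,b^2,b^3$ and three further variables $s^1,s^2,s^3$. Let $\fm{Sat}_i(y)$ be the statement
\[
\textstyle\exists f\colon\{0,1\}^n\to\{0,1\}\ \ \forall z\ \bigl(B_i(y,z)\rimp\bigvee_{h=1}^3f(b^h)=s^h\bigr).
\]
Then $w\in L$ just when $\fm{Sat}_1(y)\land\neg\fm{Sat}_2(y)$ holds for some $y$.
\end{lemma}
\begin{proof}
Run the oracle machine for $L$ on $w$, taking the oracle answers from a string $y$ of fixed polynomial length. Put $(w,y)$ in $L_1$ if this run accepts and all queries answered positively belong to the oracle. Put $(w,y)$ in $L_2$ if some query answered negatively belongs to the oracle. Both languages are in NEXP, and $w\in L$ just when $(w,y)\in L_1\setminus L_2$ for some $y$.

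For a suitable polynomially bounded $n$, the Cook--Levin construction gives a 3CNF formula on $2^n$ variables that is satisfiable just when $(w,y)\in L_i$. Its clauses can be recognized in polynomial time from $w$ and $y$. Describe a clause by the numbers $b^h$ and signs $s^h$ of its literals. Take a circuit that recognizes the clauses, with $y$ among its inputs, and add a variable to $z$ for each gate. Let $B_i$ say that the gates have the correct values and the output is $1$. Then $\fm{Sat}_i(y)$ says that the 3CNF formula is satisfiable.
\end{proof}

\begin{theorem}\label{thm:pn}
Let $\Sigma\supseteq\Sud$. Model checking is $\PN$-hard in each of the following cases:
\begin{enumerate}
\item for some fixed sentence of $\ESL_1$ with one variable;
\item for sentences of $\ESLf$ with one variable;
\item for sentences of $\ESL_0$ on the fixed environment $E_3$.
\end{enumerate}
\end{theorem}
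\begin{proof}
Let $L\in\PN$, and apply Lemma~\ref{lem:nf} to $w$. In each case we represent $y$ and $z$ in the logic, with formulas $\hat B_i$ and $\hat s^h$ for the values of $B_i$ and $s^h$. We represent $f$ by a path from a state marked $\pr{idle}$, using formulas $F_1,F_2,F_3$ with this property:
\begin{quote}
$(*)$ For each path from $\pr{idle}$ there is a function $f$ such that, for all $h$ and all values of $z$, the path satisfies $F_h$ just when $f(b^h)=1$. Every $f$ arises from some path.
\end{quote}
At $\pr{idle}$, the formula
\[
\textstyle\Theta_i=\pE\,\forall z.\bigl(\hat B_i\rimp\bigvee_{h=1}^3(F_h\dimp\hat s^h)\bigr)
\]
then expresses $\fm{Sat}_i(y)$. Hence $\Phi=\pr{idle}\rimp\neg(\Theta_1\land\neg\Theta_2)$ holds at all states, for all $y$, just when $w\notin L$. This suffices, since $\PN$ is closed under complement.

In cases (1) and (2), take a probe environment with a probe for each variable of $y$ and $z$. Add states for the literals and clauses of $B_1$ and $B_2$, marking the clauses of $B_i$ by $\pr{cl}_i$. Mark the probes of $y$ by $\pr Y$, those of $b^h$ by $\pr P_h$, and that of $s^h$ by $\pr Q_h$. The value of $y$ is stored by the current strategy, over which the model checking problem already quantifies universally. The value of $z$ is stored by a single variable $x$, so $\forall z$ becomes $\forall x$. Put
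\[
\hat s^h=D_\emptyset(\pr Q_h\rimp\fm{val}(x)),\qquad
\hat B_i=\fm{cnf}\bigl(\pr{cl}_i,(\pr Y\land\pA\Diamond\pr{one})\lor(\neg\pr Y\land\fm{val}(x))\bigr).
\]
It remains to add states and define $F_h$ so that $(*)$ holds.

(1) Add the state $\pr{idle}$ and states $(j,c)$, for $1\leq j\leq n$ and $c\in\{0,1\}$. Mark $(j,c)$ by $\pr a$ if $c=1$, by $\pr{beg}$ if $j=1$, and by $\pr{end}$ if $j=n$. There are edges from $\pr{idle}$ to itself and to both states $(1,c)$, from $(j,c)$ to both states $(j+1,c')$ when $j<n$, and from $(n,c)$ to $\pr{idle}$. In addition, $(j,c)$ has edges to the probes of $b^1_j$, $b^2_j$ and $b^3_j$. Define
\[
\fm{eq}_h=\bigl(\pr a\dimp\pA\nxt(\pr P_h\rimp\fm{val}(x))\bigr),\qquad
F_h=\Diamond\bigl(\pr{beg}\land(\fm{eq}_h\until(\pr{end}\land\fm{eq}_h))\bigr).
\]
A path that enters a probe never meets $\pr{end}$ again. So $F_h$ holds just when the path contains the segment $(1,c_1)\ldots(n,c_n)$ with $c_1\ldots c_n=b^h$. A path from $\pr{idle}$ can contain any chosen set of these segments and no others, which proves $(*)$. The sentence $\Phi$ has depth $1$ and does not depend on $w$.

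(2) Add states $\pr{idle},\pr p,\lambda_0,\ldots,\lambda_n$, with edges between all ordered pairs of them. Give each of these states, and each probe, a proposition of its own. Fix $h$. Let $\beta_j=D_\emptyset(q\rimp\fm{val}(x))$, where $q$ is the probe of $b^h_j$, and define
\[
R_{n+1}=\fm{true},\qquad R_j=\Diamond((\beta_j\rimp\lambda_j)\land R_{j+1}),\qquad
F_h=\Diamond\bigl(\pr p\land R_1\land\neg\Diamond(\lambda_0\land R_1)\bigr).
\]
These formulas have size $O(n)$. On a given path, the truth of $F_h$ is a function of the value of $b^h$, and this function does not depend on $h$. We must show that every function $f$ arises.

Identify a string $b$ with the number $\sum_jb_j2^{j-1}$. For $b>0$, let $\nu(b)$ be the least $j$ with $b_j=1$. Consider the path
\[
\pr{idle}\ W_{2^n-1}\cdots W_1W_0\ \pr{idle}^\omega,\qquad\text{where }W_b=\lambda_0\,\pr p^{f(b)}\,\lambda_{\nu(b)}\text{ for }b>0,\text{ and }W_0=\lambda_0\,\pr p^{f(0)}.
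\]
Let $b$ be the value of $b^h$, and put $c_j=\sum_{i\geq j}b_i2^{i-1}$. We claim that $R_j$ holds everywhere if $c_j=0$, and otherwise holds exactly up to the last position of $W_{c_j}$.

The claim is clear for $j=n+1$, and we proceed downwards. If $b_j=0$, then $c_j=c_{j+1}$, and $R_j$ holds where $R_{j+1}$ does. If $b_j=1$, then $R_j$ holds up to the last occurrence of $\lambda_j$ at which $R_{j+1}$ holds. This is the end of $W_c$, for the least positive $c\geq c_{j+1}$ with $\nu(c)=j$. Since $2^j$ divides $c_{j+1}$, we have $c=c_{j+1}+2^{j-1}=c_j$. This proves the claim.

As $c_1=b$, the last occurrence of $\lambda_0$ at which $R_1$ holds is the first position of $W_b$. Hence $F_h$ holds just when $W_b$ contains $\pr p$, that is, when $f(b)=1$.

(3) Use one variable of the logic for each Boolean variable of $y$ and $z$, and read it by $\fm{bool}$. This gives $\hat B_i$ and $\hat s^h$ directly. Put
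\[
\textstyle F_h=\Diamond\bigl(\#\land\bigwedge_{j=1}^n(\nxt^j\pr a\dimp\fm{bool}(b^h_j))\bigr).
\]
Every path defines a function of the value of $b^h$. To obtain a given $f$, start at $\pr{idle}$ and traverse the segment $\#b$ for each $b$ with $f(b)=1$, writing $\pr a$ for $1$ and $\pr{idle}$ for $0$. Then stay at $\pr{idle}$. Thus $(*)$ holds, and the required sentence is $\forall y.\Phi$.
\end{proof}

We can now collect the bounds.

\begin{cor}\label{cor:all}
Let $\Sigma\supseteq\Sud$ be PSPACE-presented. For the entries PH, assume also that $\Sigma$ is a PTIME-presented product class. Then Table~\ref{tab} is correct in the following sense.
\begin{enumerate}
\item When both inputs vary, model checking is complete for the class shown.
\item For every fixed environment, model checking is in the class shown, and for some fixed environment it is complete for that class.
\item For every fixed sentence of the fragment, model checking is in the class shown. For $\PN$ and EXPSPACE, some sentence is complete. For each level of PH, some sentence is hard.
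\end{enumerate}
\end{cor}
\begin{proof}
Theorem~\ref{thm:space} gives the EXPSPACE upper bounds and the PSPACE upper bound for $\ESLc$. Theorem~\ref{thm:upper} gives the others. The lower bounds for PSPACE and PH are Theorem~\ref{thm:easy}(1) and (2), those for $\PN$ are Theorem~\ref{thm:pn}, and those for EXPSPACE are Theorem~\ref{thm:easy}(3) and Corollary~\ref{cor:opt}.
\end{proof}

The same results classify the fragments obtained by omitting temporal operators altogether.

\begin{cor}
Let $\Sigma\supseteq\Sud$ be PSPACE-presented, and let $\mathcal T\subseteq\{\nxt,\Diamond,U\}$. Model checking the sentences whose temporal operators belong to $\mathcal T$ is PSPACE-complete if $\mathcal T\subseteq\{\nxt\}$, is $\PN$-complete if $\Diamond\in\mathcal T$ and $U\notin\mathcal T$, and is EXPSPACE-complete if $U\in\mathcal T$. In the last two cases one variable suffices for hardness.
\end{cor}
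\begin{proof}
The three languages are contained in $\ESLc$, $\ESL_0$ and $\ESL$, respectively. Hardness follows from Theorem~\ref{thm:easy}(1), Theorem~\ref{thm:pn}(2), and the last claim of Theorem~\ref{thm:fixed} with $k=1$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We close with related work and some questions that remain.

The closest earlier results are those of Huang and van der Meyden \cite{HM}. Membership in EXPSPACE, and EXPSPACE-hardness for $\ESL_1$ when both inputs vary, are theirs. So is the idea of comparing a counter written along a run with a counter stored in a strategy. Their formulas address the bits of the counter one by one, and therefore grow with the input. In Theorem~\ref{thm:fixed} the environment leads the formula to the relevant bit, and an inner until operator performs the comparison.

The quantifiers of ESL resemble the binders of hybrid logic. Kernberger and Lange \cite{KL} study hybrid extensions of $\mathrm{CTL}^*$ whose model checking complexity ranges from PSPACE to non-elementary, according to how binders interact with path formulas. Our fragment $\ESLc$ is in the spirit of their most restrictive logic, and Theorem~\ref{thm:easy}(1) and (3) are routine variations on such results and on \cite{HM}. Satisfiability of first-order LTL over bounded domains is studied in \cite{KBC}. When variables range over an explicitly listed set of states, a fixed formula expands to a propositional one of polynomial size. Our lower bounds for fixed sentences depend on the fact that ESL has exponentially many global states.

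Nesting of until was studied as a measure of expressiveness by Etessami and Wilke \cite{EW}. Lemma~\ref{lem:col}(1) adapts the small model arguments for $\Diamond$ and for two-variable logic on words \cite{SC,EVW,WI}. The lists in Lemma~\ref{lem:col}(2) are a future-directed form of latest appearance records \cite{GH}. The path in Theorem~\ref{thm:pn}(2) is built on the ruler sequence, and related constructions give lower bounds on the number of classes of words distinguishable by their subwords \cite{KKS}. The $\PN$ entries may be viewed as exponential analogues of the $\mathrm{P}^{\mathrm{NP}}$-completeness of branching-time logics with restricted path formulas \cite{LMS}.

He, Mittelmann, Murano and Thielscher \cite{HMMT} have recently shown that ATL and $\mathrm{ATL}^*$ with uniform memoryless strategies are $\PN$-complete on \emph{succinctly} represented systems. They also give a PSPACE bound on explicit systems for an epistemic strategy logic whose quantifiers apply to state formulas. In their succinct setting, the exponentially large object to be guessed is a strategy. Our environments are explicit, and that object is a run.

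Theorem~\ref{thm:space} and Theorem~\ref{thm:upper}(1) and (2) use only one property of the modal operators, namely that relatedness of global states is decidable in polynomial space. They therefore also cover the generalized common knowledge operator proposed in \cite{HM}, in which each step of a chain preserves one of several given sets of indices. We have not treated arbitrary fixpoint operators, nor perfect recall. Epistemic strategy logic with perfect recall is undecidable in general but has decidable hierarchical cases \cite{MM}. It would be interesting to know whether a classification by open operators extends to such cases.

\end{document}
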